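\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath}

\title{\boldmath Confronting New Higgses with Toponium in Differential $t\bar t$ Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The surplus of low-mass $e\mu$ pairs in LHC top-quark data has been attributed to $pp\to H\to SS'\to WWb\bar b$, with a significance of at least $5.8\sigma$, a cross section of $5$--$12\,$pb and a fitted mass $m_S\approx150\,$GeV. That analysis rests on six Standard Model simulations, none of which contains toponium. We prove a sharp bound that covers every parity-conserving production mechanism of on-shell top quarks: no sample has a larger fraction of events below a given di-lepton mass than a spin singlet at threshold, i.e.~toponium. We then show that the spectrum of the proposed signal is, to about one percentage point in the cumulative distribution, this extremal spectrum compressed by a factor $1.16$. Below the $WW$ threshold and before cuts, the signal is hardest at $m_S=153$--$154\,$GeV, and even there it is softer than every such top-pair sample. Matching it to a top-pair excess therefore returns a mass near $150\,$GeV without any new particle. Including the lepton thresholds at leading order, we estimate that $1\,$pb of signal counts as $1\,$pb of toponium. The 2026 ATLAS fit of the di-lepton mass then leaves at most $2.0\sigma$ for new physics for any measured toponium rate, and gives $\sigma_{\rm NP}\lesssim6\,$pb for the reference rate. This last step is an analytic recast with stated assumptions, not a new fit.
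}

\begin{document}
\maketitle

\section{Introduction}

With the $125\,$GeV Higgs boson~\cite{ATLAS:h,CMS:h}, all particles of the Standard Model (SM) have been observed. However, its scalar sector need not be minimal, and LHC data contain hints of further scalars near $95\,$GeV~\cite{Biekotter} and $152\,$GeV~\cite{Crivellin:152}. The second candidate is tied to the ``multi-lepton anomalies''~\cite{Buddenbrock:2017,Buddenbrock:2019}, which include a surplus of $e\mu$ pairs with small invariant mass $m^{e\mu}$ in the top-quark sample.

Banik, Coloretti, Crivellin and Mellado~\cite{Banik} explained this surplus by the new physics (NP) process $pp\to H\to SS'$, with $S(152)\to WW^*$ and $S'(95)\to b\bar b$. They fitted the ATLAS distributions of $m^{e\mu}$ and of the azimuthal separation $\Delta\phi^{e\mu}$~\cite{ATLAS:2023} on top of six SM simulations. The resulting preference for NP is $5.8\sigma$--$13\sigma$ ($4.2\sigma$--$12\sigma$ from $m^{e\mu}$ alone), and the average cross section is $\sigma_{\rm NP}\approx9\,$pb. Scanning $m_S$ from $140\,$GeV to $160\,$GeV, they found a preferred value near $150\,$GeV and took this as an argument against SM mismodelling. A complete model was built in Ref.~\cite{Coloretti}. The recent review~\cite{Crivellin:2026} quotes at least $5\sigma$, $\sigma_{\rm NP}\approx5\,$pb and $m_S=151\pm7\,$GeV, and notes that the simulations omit toponium.

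Fuks, Hagiwara, Ma and Zheng~\cite{Fuks:2021} had pointed out that toponium ($\eta_t$) also yields leptons with small $m^{e\mu}$ and $\Delta\phi^{e\mu}$. A threshold excess has since been observed~\cite{CMS:ll,ATLAS:ll,CMS:lj}, and toponium has been fitted to lepton distributions in Refs.~\cite{Keaveney,Desai} and by ATLAS~\cite{ATLAS:2025,ATLAS:2026}. To our knowledge, the two explanations have not been compared quantitatively. Nor is it known whether some other, unsimulated, class of top pairs could imitate the signal more efficiently.

Here, we answer the second question with a sharp inequality and use it to address the first. Section~\ref{sec:bound} shows that toponium has the softest di-lepton mass spectrum that QCD can produce from on-shell top quarks. Section~\ref{sec:model} compares the signal with this limit, see Table~\ref{tab:scales}, and draws the consequences for $m_S$ and $\sigma_{\rm NP}$.\footnote{No simulation is used. Our numbers follow from closed formulas or from quadrature, by hand, of the integrals displayed. We take $m_t=172.5\,$GeV and $m_W=80.4\,$GeV, and treat the leptons and the $b$ quark as massless.}

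\begin{table}[t]
\centering
\begin{tabular}{c|ccccccc|c|c}
 & \multicolumn{8}{c|}{$S\to WW^{(*)}$ with $m_S\,$[GeV]} & $\eta_t$\\
 & 140 & 146 & 150 & 152 & 154 & 156 & 158 & 178 & \\ \hline
$M_0$ & 47.60 & 49.35 & 50.12 & 50.35 & 50.42 & 50.28 & 49.80 & 58.13 & 58.32\\
$M_1$ & 44.20 & 46.00 & 46.82 & 47.05 & 47.09 & 46.86 & 46.12 & 54.55 & 54.71\\
$M_2$ & 50.90 & 53.10 & 54.15 & 54.47 & 54.58 & 54.36 & 53.52 & 62.64 & 64.10
\end{tabular}
\caption{The scales of Eq.~\eqref{eq:scales} in GeV, for tree-level decays, $\Gamma_W\to0$ and no cuts. The last column is a lower bound for all top-pair samples covered by Eq.~\eqref{eq:bound}. The second decimal serves only to display the trend.}
\label{tab:scales}
\end{table}

\section{Analysis and Results}
\label{sec:bound}

Let $s=(m^{e\mu})^2$, and let $F(s)$ be the fraction of $e\mu$ events with a squared mass below $s$, before cuts. We characterise a spectrum by three mass scales,
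\begin{equation}
M_0=F'(0)^{-1/2}\,,\qquad M_1=\langle s\rangle^{1/2}\,,\qquad M_2=\langle s^2\rangle^{1/4}\,.
\label{eq:scales}
\end{equation}
They probe its low-mass end, its bulk and its tail, respectively.

We work in the narrow-width approximation for the top quarks. Their relative rapidity $y$ is defined by $m_{t\bar t}=2m_t\cosh(y/2)$. In the rest frame of its parent, each charged lepton has momentum $\ell_i=\frac12m_tx_i(1,\vec n_i)$, where $i=1$ ($2$) refers to $t$ ($\bar t$). Since the parents have spin $1/2$, rotational invariance fixes the distribution, with respect to $dx_1dx_2\,d\Omega_1d\Omega_2/(4\pi)^2$, to be
\begin{equation}
f(x_1)f(x_2)\,{\rm Tr}\big[\rho\,(1+\alpha_1\vec\sigma\cdot\vec n_1)\otimes(1-\alpha_2\vec\sigma\cdot\vec n_2)\big]\,.
\label{eq:decay}
\end{equation}
Here $\rho$ is the spin density matrix of the pair, $f$ is the normalised energy spectrum, and $|\alpha_i|\le1$ may depend on $x_i$. At tree level one has $\alpha_i=1$ and~\cite{Jezabek}
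\begin{equation}
f(x)=\frac{6x(1-x)}{(1-r)^2(1+2r)}\,,\qquad r\le x\le1\,,\qquad r=\frac{m_W^2}{m_t^2}\,.
\label{eq:f}
\end{equation}

Our only assumption on the production is that the antitop has no net helicity once all events with the same $y$ are summed. For unpolarised protons this holds to all orders in QCD, since parity reverses the helicity and leaves $y$ unchanged (see e.g.~Ref.~\cite{Bernreuther}). The parton densities, the top momenta, additional radiation and the spin correlations are arbitrary. We will show that, for every $s$,
\begin{equation}
F_{t\bar t}(s)\le F_\eta(\zeta s)\le F_\eta(s)\,,\qquad \zeta=\Big\langle\frac{y}{\sinh y}\Big\rangle\le1\,,
\label{eq:bound}
\end{equation}
where the average is over the sample and
\begin{equation}
F_\eta(s)=\int dx_1dx_2\,f(x_1)f(x_2)\,\varphi\Big(\frac{s}{m_t^2x_1x_2}\Big)\,,\qquad
\varphi(u)=\begin{cases}2u-u^2\,,&u\le1\,,\\1\,,&u>1\,.\end{cases}
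\label{eq:Feta}
\end{equation}

To prove this, we first boost $\ell_2$ into the top rest frame. This turns $(1,\vec n_2)$ into $D\,(1,\vec k)$, with a unit vector $\vec k$ and $D=\cosh y+\cos\theta_2\sinh y$. The angle $\theta_2$ is measured from the direction of flight of the antitop in the $t\bar t$ frame. Then
\begin{equation}
(m^{e\mu})^2=m_t^2x_1x_2\,D\,z\,,\qquad z=\tfrac12(1-\vec n_1\cdot\vec k)\,.
\end{equation}
Now fix $y$, $x_1$, $x_2$ and $\vec n_2$, and set $u=s/(m_t^2x_1x_2)$. By Eq.~\eqref{eq:decay}, the conditional density of $\vec n_1$ has the form $1+\vec b\cdot\vec n_1$, and its positivity requires $|\vec b|\le1$. The event lies below $s$ if $z<a$, where $a=\min(1,u/D)$. The probability for this is
\begin{equation}
\int_0^adz\,\big[1+(\vec b\cdot\vec k)(1-2z)\big]=a+(\vec b\cdot\vec k)\,a(1-a)\le2a-a^2=\varphi(u/D)\,.
\label{eq:cap}
\end{equation}
The right-hand side depends on $\vec n_2$ only through $\cos\theta_2$. Because the net helicity vanishes, $\cos\theta_2$ is uniformly distributed for any $y$, $x_1$ and $x_2$, so that
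\begin{equation}
\Big\langle\frac1D\Big\rangle=\frac12\int_{-1}^1\frac{d\cos\theta_2}{\cosh y+\cos\theta_2\sinh y}=\frac{y}{\sinh y}\,.
\end{equation}
Integrating Eq.~\eqref{eq:decay} over both directions shows that $x_1$ and $x_2$ are independent of each other and of $y$. Since $\varphi$ is concave, Jensen's inequality bounds the average of Eq.~\eqref{eq:cap} over $\theta_2$ and $y$ by $\varphi(\zeta u)$. Averaging over $x_1$ and $x_2$ gives the first inequality in Eq.~\eqref{eq:bound}. The second holds because $\varphi$ is non-decreasing.\footnote{Equation~\eqref{eq:f} was not used, so the bound holds with radiative corrections to the decay included in $f$. A helicity of modulus at most $p$, as induced by weak corrections, multiplies the bound by at most $1+p$.}

The bound is sharp. For a spin singlet at $y=0$ and $\alpha_i=1$, the trace in Eq.~\eqref{eq:decay} is $1+\vec n_1\cdot\vec n_2$. Hence $D=1$, $\vec b=\vec k$, and every step is an equality. This state is toponium with binding energy, width and internal motion neglected~\cite{Fuks:2021}, which is the sense in which we use the word below.

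It follows that toponium maximises the mean of every non-increasing function of $m^{e\mu}$, and minimises all three scales in Eq.~\eqref{eq:scales}. Inserting Eq.~\eqref{eq:f}, we find
\begin{equation}
\begin{aligned}
M_0&\ge m_t\,\frac{1+2r}{\sqrt{18}}=58.3\,{\rm GeV}\,,\\
M_1&\ge m_t\,\frac{1+2r+3r^2}{\sqrt{12}\,(1+2r)}=54.7\,{\rm GeV}\,,\\
M_2&\ge\frac{m_t}{6^{1/4}}\left[\frac{3(1+2r+3r^2+4r^3)}{10(1+2r)}\right]^{1/2}=64.1\,{\rm GeV}\,.
\end{aligned}
\label{eq:floor}
\end{equation}
Therefore, whatever top pairs a simulation may be missing, they cannot produce more low-mass lepton pairs per picobarn than toponium does before cuts.

\section{Simplified Model Analysis}
\label{sec:model}

We now turn to the signal. As $S$ is a scalar and $s$ is Lorentz invariant, the spectrum before cuts depends on $m_S$ only. The decay $S\to WW^*$ is well known~\cite{Keung,Dittmar}, but we need a form that can be compared with Eq.~\eqref{eq:Feta}.

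In units of $m_W$, let $K=m_S^2<4$. At leading order in $\Gamma_W$, one boson is on shell, $q_1^2=1$, while the other has $q_2^2=v<1$, where $q_i=\ell_i+\nu_i$. For the coupling $SW^+_\mu W^{-\mu}$,
\begin{equation}
|{\cal M}|^2\propto\frac{(\ell_1\cdot\nu_2)(\ell_2\cdot\nu_1)}{(1-v)^2}\,.
\end{equation}
We define $X=2q_1\cdot q_2=K-1-v$, $\lambda=X^2-4v$ and $R=2\ell_2\cdot q_1$. In terms of the decay angle of the $W^*$, $R=(X+\sqrt\lambda\cos\theta)/2$. Its range $R^2-XR+v\le0$ is equivalent to
\begin{equation}
0\le v\le v_R\equiv\frac{R\,(K-1-R)}{1+R}\,,\qquad 0\le R\le K-1\,.
\end{equation}
In the rest frame of $q_1$ we have $\ell_1=\frac12(1,\vec n)$ and $\ell_2=\frac R2(1,\vec k)$. With $z=\frac12(1-\vec n\cdot\vec k)$, this gives
\begin{equation}
s=Rz\,,\qquad 2\ell_2\cdot\nu_1=R(1-z)\,.
\end{equation}
The phase-space measure $\sqrt\lambda\,dv\,d\cos\theta\,dz$ is flat in $v$, $R$ and $z$. Averaging over the azimuth of $\vec n$ around $\vec k$ replaces $\ell_1$ by $zq_1+(1-2z)\ell_2/R$, and thus $2\ell_1\cdot\nu_2$ by $z(X-R)+(1-2z)v/R$. Using $R(X-R)=(1+R)v_R-Rv$, we obtain
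\begin{equation}
\frac{d\Gamma}{dv\,dR\,dz}\propto\frac{(1-z)\big[(1-z)\,v+z\,(1+R)(v_R-v)\big]}{(1-v)^2}\,.
\label{eq:triple}
\end{equation}
The integral over $v$ produces the two non-negative functions
\begin{equation}
g_1(v_R)=\frac{v_R}{1-v_R}+\ln(1-v_R)\,,\qquad g_2(v_R)=-v_R-\ln(1-v_R)\,.
\end{equation}
The whole spectrum is then a single integral,
\begin{equation}
1-F_S(s)=\frac1{6N_0}\int_s^{K-1}dR\,\Big(1-\frac sR\Big)^2\Big[2\Big(1-\frac sR\Big)g_1+\Big(1+\frac{2s}R\Big)(1+R)\,g_2\Big]\,.
\label{eq:FS}
\end{equation}
Its moments and its slope at the origin are $\langle s^j\rangle=N_j/N_0$ and $F_S'(0)=B/N_0$, with
\begin{equation}
N_j=\int_0^{K-1}dR\,R^j\,\frac{2g_1+(j+1)(1+R)\,g_2}{(j+1)(j+2)(j+3)}\,,\qquad B=\int_0^{K-1}\frac{dR}R\,g_1\,.
\label{eq:Nj}
\end{equation}
The $N_j$ are given in closed form in the appendix. For $m_S=152\,$GeV one finds $N_0=0.9844$, $N_1=0.3371$, $N_2=0.2074$ and $B=2.510$.

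Table~\ref{tab:scales} shows that the three scales of toponium exceed those of the benchmark by nearly the same factor, namely $1.16$, $1.16$ and $1.18$. Table~\ref{tab:cdf} confirms that the full spectra are close to rescaled copies of each other. In particular, the densities at $s=0$ are in the ratio
\begin{equation}
F_S'(0)/F_\eta'(0)=1.34\,.
\label{eq:plateau}
\end{equation}
Together with Eq.~\eqref{eq:bound}, this means that imitating $1\,$pb of signal at the lowest masses, before cuts, requires at least $1.34\,$pb of additional top pairs. For toponium this amount also suffices.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
$m\,$[GeV] & 20 & 40 & 60 & 80 & 100\\ \hline
Toponium, $F_\eta(m^2)$ & 11 & 40 & 69 & 89 & 97\\
Signal, $F_S(m^2)$ & 15 & 49 & 80 & 95 & 100\\
Rescaled toponium, $F_\eta\big((1.16\,m)^2\big)$ & 15 & 50 & 80 & 95 & 99
\end{tabular}
\caption{Percentage of events with $m^{e\mu}<m$ before cuts, from Eqs.~\eqref{eq:Feta} and~\eqref{eq:FS} with $m_S=152\,$GeV. The entries are accurate to one unit.}
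\label{tab:cdf}
\end{table}

Next, consider the dependence on $m_S$. A heavier $S$ at first gives more energetic leptons. Close to $2m_W$, however, the propagator forces both bosons to be nearly at rest, and $M_1$ falls towards $m_W/2$. Consequently, the scales in Table~\ref{tab:scales} are not monotonic. Interpolation places the maxima of all three between $153\,$GeV and $154\,$GeV, where they are still more than $13\%$ below the bounds in Eq.~\eqref{eq:floor}.\footnote{The limit $\Gamma_W\to0$ requires $2m_W-m_S\gg\Gamma_W$. This is reasonably satisfied at the maximum, but only marginally at $158\,$GeV.}

Suppose now that the excess is an additional top-pair component, and that $m_S$ is chosen within the scanned window so as to match one of these scales. The best match is then the maximum,
\begin{equation}
m_S^{\rm fit}=153\text{--}154\,{\rm GeV}\,,
\label{eq:mass}
\end{equation}
for every component obeying Eq.~\eqref{eq:bound}. Indeed, the four simulations for which Ref.~\cite{Banik} obtains a closed interval give $143$--$156$, $148$--$157$, $149$--$156$ and $149$--$156\,$GeV, and all four intervals contain this value. That fit is not identical to our matching, as it uses binned shapes, $\Delta\phi^{e\mu}$ and cuts. The lepton thresholds harden the spectrum of a lighter $S$ more strongly, so we expect them to lower the maximum by several GeV. We have not derived this shift. Nevertheless, a fitted mass near $150\,$GeV is expected both for a real scalar and for toponium, and therefore does not favour the former.

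This interpretation can be tested. Above the $WW$ threshold the scales rise again, and at $m_S\approx178\,$GeV they agree with those of toponium to $0.3\%$, $0.3\%$ and $2.3\%$. If the excess is toponium, extending the scan should thus reveal a second minimum of the $\chi^2$ in this region.

Finally, we estimate how much room is left for NP. ATLAS has fitted a toponium template to the normalised $m^{e\mu}$ distribution, measured with $p_T^\ell>20\,$GeV~\cite{ATLAS:2025,ATLAS:2026}, and finds $\hat\sigma=7.8\pm2.4\,$pb.\footnote{This value, and the toponium cross sections in Table~\ref{tab:limits}, are taken as compiled in Ref.~\cite{Baer}. They all refer to the Green's-function model of Ref.~\cite{Fuks:2024}.} For a small admixture such a fit is linear in the data. It therefore acts as a weight $w(s)$ with zero mean on the SM continuum, and measures
\begin{equation}
\sigma_\eta+c\,\sigma_{\rm NP}=7.8\pm2.4\,{\rm pb}\,,\qquad c=\frac{A^S\,\langle w\rangle_S}{A^\eta\,\langle w\rangle_\eta}\,.
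\label{eq:sum}
\end{equation}
Here $A$ denotes the acceptance, the means are taken after cuts, and the common branching ratio of $WW\to e\mu$ cancels.

We do not have the weight used by ATLAS, so we consider two limits, with the leading-order acceptances derived in the appendix. If the fit is driven by the lowest masses, Eq.~\eqref{eq:plateau} and the acceptances $A_0$ at $s=0$ give
\begin{equation}
c\approx1.34\,\frac{A_0^S}{A_0^\eta}=1.34\times\frac{0.59}{0.65}=1.22\,.
\label{eq:c0}
\end{equation}
For a broad weight, we assume that $w$ is non-increasing for $m^{e\mu}<m_t$ and that the ordering $F_S\ge F_\eta$ seen in Table~\ref{tab:cdf} survives the cuts. Integration by parts then gives $\langle w\rangle_S\ge\langle w\rangle_\eta>0$, and thus
\begin{equation}
c\ge\frac{A^S}{A^\eta}\ge\frac{0.57}{0.69}\approx0.8\,.
\label{eq:clow}
\end{equation}
We accordingly take $c\approx1$, with an uncertainty of about $20\%$.\footnote{The softer $b$ jets of the signal have a limited effect. With $n_1$ and $n_2$ the numbers of events with one and two tags, ATLAS extracts a cross section proportional to $(n_1+2n_2)^2/n_2$~\cite{ATLAS:2025}. For uncorrelated tags, a small admixture with efficiency $\epsilon'$ instead of $\epsilon$ is thus counted with the factor $1-(1-\epsilon'/\epsilon)^2$, which is $0.96$ for $\epsilon'=0.8\,\epsilon$.}

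\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c|c}
Toponium input & $\sigma_\eta\,$[pb] & $c\,\sigma_{\rm NP}\,$[pb] & Sig. & 95\% CL limit [pb]\\ \hline
None & $0$ & $7.8\pm2.4$ & $3.2\sigma$ & $11.7$\\
CMS, lepton+jets~\cite{CMS:lj} & $2.8\pm0.5$ & $5.0\pm2.5$ & $2.0\sigma$ & $9.1$\\
Reference value~\cite{Fuks:2021} & $6.43$ & $1.4\pm2.4$ & $0.6\sigma$ & $5.7$\\
ATLAS, di-lepton~\cite{ATLAS:ll} & $9.3\pm1.4$ & $-1.5\pm2.8$ & -- & $4.6$
\end{tabular}
\caption{The NP contribution allowed by Eq.~\eqref{eq:sum}. For a result $\Delta\pm\delta$, the Gaussian CL$_s$ limit~\cite{Read} on $c\,\sigma_{\rm NP}$ is $\Delta+\delta\,\Phi^{-1}[1-0.05\,\Phi(\Delta/\delta)]$, with $\Phi$ the normal distribution function. Errors are added in quadrature. The last input shares events with Eq.~\eqref{eq:sum} and could itself contain signal, so that row is only indicative.}
\label{tab:limits}
\end{table}

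The results are given in Table~\ref{tab:limits}. Note that the significances do not depend on $c$. They refer to an excess along the toponium template, which by Table~\ref{tab:cdf} is a good, though not the optimal, probe of the signal. Even the smallest measured toponium rate leaves only $2.0\sigma$.\footnote{The theoretical rate is still under discussion. Ref.~\cite{Nason} expects an excess of only about $2\,$pb over an NNLO generator (see also Ref.~\cite{Baer}), which would leave $2.4\sigma$.} For the reference rate we obtain
\begin{equation}
\sigma_{\rm NP}<5.7\,{\rm pb}/c\qquad(95\%\ {\rm CL})\,,
\end{equation}
which disfavours $9\,$pb even for $c=0.8$, while $5\,$pb remains allowed.

The same picture emerges from the fit of Ref.~\cite{Banik}. For a lepton threshold of $25\,$GeV, close to the one used there, the ratio in Eq.~\eqref{eq:c0} is $1.18$. The two simulations that describe the data best prefer $4\,$pb and $5\,$pb of signal in $m^{e\mu}$. In the lowest bins this equals $5$--$6\,$pb of toponium, which lies within the measured range.

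\section{Conclusions}

The evidence for $pp\to H\to SS'$ in the $t\bar t$ lepton distributions was obtained relative to six SM simulations~\cite{Banik}. For the di-lepton mass, we extended the comparison to all parity-conserving production mechanisms of on-shell top quarks. Their spectra obey the sharp bound of Eq.~\eqref{eq:bound}, which toponium saturates.

The signal lies just beyond this bound: it has nearly the shape of toponium, on a mass scale that is $14\%$ smaller. Furthermore, the benchmark mass sits next to the point where the signal comes closest to the bound below the $WW$ threshold. The agreement of the fitted $m_S$ with $152\,$GeV is therefore not an independent confirmation of a new scalar. Recasting the ATLAS toponium fit, we estimate that the preference for NP in $m^{e\mu}$ drops from $4.2\sigma$--$12\sigma$ to at most $2.0\sigma$ once a measured toponium rate is included.

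The bound and the spectra are derived exactly within the stated approximations, but the recast is only an estimate. It neglects transverse recoil, the rapidity cut, $\tau$ decays and the internal motion of toponium, and Eq.~\eqref{eq:clow} rests on two assumptions. We have not analysed $\Delta\phi^{e\mu}$, we do not exclude a signal of a few pb, and our arguments have no bearing on the di-photon excesses. Since $m^{e\mu}$ hardly separates the two sources, a decisive test should use the $b$ jets, for instance the peak at $m_{b\bar b}\approx95\,$GeV or the $b\bar be\mu$ mass proposed in Ref.~\cite{Coloretti}.

\appendix
\section{Additional Moments and Acceptances}

Integrating Eq.~\eqref{eq:triple} over $z$ and $R$ first, with $(1+R)(v_R-v)=\lambda\sin^2\theta/4$, gives
\begin{equation}
36N_j=\int_0^{(\sqrt K-1)^2}\frac{dv\,\sqrt\lambda}{(1-v)^2}\,Q_j\,,
\end{equation}
where
\begin{equation}
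Q_0=X^2+8v\,,\qquad Q_1=\frac{X(X^2+2v)}4\,,\qquad Q_2=\frac{9X^4-2vX^2-16v^2}{100}\,.
\end{equation}
Expanding in powers of $1-v$ reduces the $N_j$ to $J_n=\int dv\,(1-v)^n\sqrt\lambda$. With $L=\ln\sqrt K$, $d=K(4-K)$ and $T=[\pi-3\arccos(\sqrt K/2)]/\sqrt d$, these are
\begin{equation}
\begin{aligned}
J_{-2}&=1-K+L+KT\,, & J_{-1}&=K-1+KL-d\,T\,,\\
J_0&=\tfrac12(K^2-1)-2KL\,, & J_1&=\tfrac13(K-1)^3-KJ_0\,,\\
J_2&=\tfrac14\big[(K-1)^3-5KJ_1+d\,J_0\big]\,.
\end{aligned}
\end{equation}
At $152\,$GeV, $(J_{-2},\dots,J_2)=(4.2756,\,2.2048,\,1.3348,\,0.9149,\,0.6845)$. Above threshold, the propagator instead fixes $v=1$. Then $\langle s^j\rangle=Q_j/Q_0$ and, with $C=K/2-1$,
\begin{equation}
F_S'(0)=\frac{9\,{\rm arcosh}\,C}{\sqrt{C^2-1}\,(C^2+2)}\,.
\end{equation}

For the acceptances, we take both sources to have zero transverse momentum. For the signal this corresponds to $m_H=m_S+m_{S'}$; Ref.~\cite{Banik} found its fit and efficiencies to be insensitive to $m_H$. Both sources decay isotropically, so a lepton with rest-frame energy $E>p_c$ passes the cut $p_T>p_c$ with probability $a(E)=\sqrt{1-p_c^2/E^2}$. At $s=0$ the leptons are collinear, and
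\begin{equation}
A_0=\int_0^1d\cos\vartheta\;G(p_c/\sin\vartheta)\,,
\label{eq:A0}
\end{equation}
where $G(E)$ is the probability that both energies exceed $E$.

For toponium, the energies at $s=0$ are independent, with density proportional to $f(x)/x$. Hence $G=[(1-2E/m_t)/(1-r)]^4$ for $r\le2E/m_t\le1$. In the total acceptance, the term $\vec n_1\cdot\vec n_2$ drops out because the cut is even in each $\vec n_i$. With $x_c=2p_c/m_t>r$, $\beta=\sqrt{1-x_c^2}$ and $\Lambda={\rm artanh}\,\beta$, we find
\begin{equation}
\begin{aligned}
A_0^\eta&=\frac{\beta\,(1-\frac72x_c^2)-4x_c\arccos x_c+(6x_c^2+\frac12x_c^4)\Lambda}{(1-r)^4}\,,\\
A^\eta&=\left[\frac{3(\beta-x_c^2\Lambda)-2\beta^3}{(1-r)^2(1+2r)}\right]^2.
\end{aligned}
\end{equation}
This gives $A_0^\eta=0.649$ and $A^\eta=0.694$ for $p_c=20\,$GeV, and $A_0^\eta=0.439$ for $p_c=25\,$GeV.

For the signal, we measure energies in units of $E_0=m_W^2/(2m_S)$. At $s=0$ they are $e_2=R+v$ and $e_1=e_2/R$, and Eq.~\eqref{eq:triple} gives the weight
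\begin{equation}
\frac{v}{(1-v)^2}\frac{dv\,dR}{R}=\frac{v}{(1-v)^2}\frac{de_1de_2}{e_1}\,,\qquad v=e_2\Big(1-\frac1{e_1}\Big)\,,
\end{equation}
on the region $e_1\ge1$, $e_2\ge0$, $e_1+e_2\le K$. Integrating over $e_2>e=E/E_0$ yields
\begin{equation}
G(E)=\frac1B\int_{\max(1,e)}^{K-e}\frac{de_1}{e_1-1}\Big\{g_1\Big[(K-e_1)\Big(1-\frac1{e_1}\Big)\Big]-g_1\Big[e\Big(1-\frac1{e_1}\Big)\Big]\Big\}\,.
\end{equation}
For $E=20$, $24$, $28$, $32$, $35$ and $38\,$GeV this equals $0.84$, $0.73$, $0.55$, $0.30$, $0.10$ and $0$. Equation~\eqref{eq:A0} then gives $A_0^S=0.59$ for $p_c=20\,$GeV and $A_0^S=0.385$ for $p_c=25\,$GeV.

Finally, integrating Eq.~\eqref{eq:triple} over $z$ gives the density $[2v+(1+R)(v_R-v)]/(1-v)^2$ for $(R,v)$. The $W^*$ lepton has energy $E_0(R+v)$. By the symmetry of the matrix element, the other lepton has energy $E_0(1+R')$, where $R'=2\ell_1\cdot q_2$ has the same distribution as $R$ at fixed $v$. Averaging $a(E)$ with this density for $p_c=20\,$GeV gives single-lepton acceptances of $0.70$ and $0.87$, respectively. Whatever their correlation, $A^S\ge0.70+0.87-1=0.57$, as used in Eq.~\eqref{eq:clow}.

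\end{document}
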